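\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}}{\hfill$\diamondsuit$\end{Example}}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\hor}{\mathscr H}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SP}{\mathit{Sp}}
\newcommand{\lsl}{\mathfrak{sl}}
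\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lh}{\mathfrak h}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Twisting to Irreducible Quaternionic Calabi--Yau Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Obata connection of an instanton twist is computed and used to turn
  products into hypercomplex manifolds with irreducible holonomy.  By solving a
  quaternionic Monge--Amp\`ere equation we obtain complete simply-connected
  quaternionic Calabi--Yau manifolds, that is balanced HKT manifolds, with Obata
  holonomy equal to \( \SL(n,\bH) \), for every \( n\geqslant2 \), and equal to
  \( \SP(p,q) \), for all \( p,q\geqslant1 \).  For every \( n\geqslant4 \) we
  also find compact HKT manifolds with restricted holonomy equal to
  \( \SL(n,\bH) \), and compact simply-connected ones with holonomy
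  \( \GL(n,\bH) \).
\end{abstract}

\subjclass[2020]{Primary 53C26; Secondary 53C29, 53C55, 58J05}
\keywords{Twist, hypercomplex, HKT, Obata connection, holonomy, quaternionic
Monge--Amp\`ere equation}

\maketitle
\tableofcontents

\section{Introduction}

A classification of holonomy groups raises an existence question for each entry
on the list, first locally, then on complete and on compact manifolds.  For
\( \SP(n) \) complete examples were given by Calabi~\cite{Calabi}, and for the
exceptional Riemannian groups by Bryant \& Salamon~\cite{BS}.  A hypercomplex
manifold has a distinguished torsion-free connection, that of
Obata~\cite{Obata}.  If this preserves a volume form and has irreducible
restricted holonomy, then the classification of Merkulov \&
Schwachh\"ofer~\cite{MS} leaves the groups
\begin{equation*}
  \SP(n),\qquad \SP(p,q),\qquad \SL(n,\bH).
\end{equation*}
Only the first is compact, and it gives hyperK\"ahler geometry.  For the others
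there is no parallel Riemannian metric, but there is a natural substitute.  The
HKT metrics of Howe \& Papadopoulos~\cite{HP} take the place of K\"ahler metrics,
and one asks for the volume form of such a metric to be Obata parallel.
Verbitsky~\cite{V:balanced} showed that these are exactly the balanced HKT
metrics, and called them quaternionic Calabi--Yau.  In this paper we prove that
each non-compact group on the list is the holonomy of a complete
simply-connected quaternionic Calabi--Yau manifold.  Except for
\( \SL(2,\bH) \), our examples include structures on \( \bR^{4n} \).

Several families of such manifolds were already known: the nilmanifolds of
Barberis, Dotti \& Verbitsky~\cite{BDV}, the total spaces of instanton bundles
of Verbitsky~\cite{V:bundles} and the compact simply-connected torus bundles of
Swann~\cite{Swann}.  Each of these fibres over a smaller hypercomplex manifold,
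and the tangent spaces to the fibres are parallel.  We know of no earlier
complete example with irreducible holonomy other than \( \SP(n) \).

Our tool is the twist construction, due to Joyce~\cite{Joyce} in hypercomplex
geometry, applied to HKT metrics by Grantcharov \& Poon~\cite{GP} and developed
in general by Swann~\cite{Swann}.  In outline, take a product of hyperK\"ahler
manifolds and twist a circle action on one factor by an instanton on another.
The holonomy algebra then acquires an off-diagonal block.  A single such twist
gives a fibre bundle, but if every factor both supplies an instanton and has its
circle twisted, then no parallel subbundle need survive.

We begin in \S\ref{sec:twist} by finding the holomorphic volume form, the Obata
connection and the curvature of a twist.  In \S\ref{sec:holonomy} we determine
the holonomy for small twists of products, and apply this to products of
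multi-Taub-NUT spaces.  These hypercomplex structures are of generalised
Gibbons--Hawking type, with a matrix of potentials that is not symmetric.  The
symmetric case is the hyperK\"ahler ansatz of Pedersen \& Poon~\cite{PP}, and
related toric HKT geometries were obtained via T-duality by Gibbons,
Papadopoulos \& Stelle~\cite{GPS}.

The twist of the product metric is HKT but not balanced.  Correcting it requires
a solution of the quaternionic Monge--Amp\`ere equation of Alesker \&
Verbitsky~\cite{AV}.  Dinew \& Sroka~\cite{DS} solved this equation on compact
hyperK\"ahler manifolds, Gentili \& Vezzoni~\cite{GV} treated invariant data on
certain torus fibrations, and Gentili, Trusiani \& Vezzoni~\cite{GTV} have
recently found continuous solutions in the compact locally flat case.  We use
the twist to move the equation back to the hyperK\"ahler product.  There the
data fail to decay along the factors, and in \S\ref{sec:CY} we introduce a
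Banach algebra of forms in which the equation can nevertheless be solved by the
inverse function theorem.  This gives the main result, Theorem~\ref{thm:main}.

The last section, \S\ref{sec:compact}, concerns compact HKT manifolds.
Soldatenkov~\cite{Sol} proved that \( \SU(3) \) has holonomy \( \GL(2,\bH) \).
Brienza, Fowdar, Gentili \& Vezzoni~\cite{BFGV} found a structure with holonomy
\( \GL(6,\bH) \) on \( \SU(5) \), as well as compact groups whose restricted
holonomy is a reducible subgroup of \( \SL(n,\bH) \).  For each
\( n\geqslant4 \), we obtain compact HKT manifolds with restricted holonomy
equal to \( \SL(n,\bH) \), and compact simply-connected ones with holonomy
\( \GL(n,\bH) \).  In the first of these families the parallel volume form is
only defined on a cover.  We have not been able to decide whether a compact HKT
manifold can have full holonomy group \( \SL(n,\bH) \).

\section{Instanton twists}
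\label{sec:twist}

Let \( (M^{4n},I,J,K) \) be hypercomplex, with Obata connection \( \nabla \).
Types of forms refer to~\( I \), and a \( (2p,0) \)-form \( \alpha \) is called
\emph{real} if \( J\alpha=\overline\alpha \).  A hyperHermitian metric is
equivalent to the positive real \( (2,0) \)-form
\( \Omega=\omega_J+i\omega_K \), and it is HKT if and only if
\( \partial\Omega=0 \)~\cite{GP}.  A closed nowhere-zero real
\( (2n,0) \)-form is Obata parallel, and its existence implies that the holonomy
lies in \( \SL(n,\bH) \) \cite[Proposition~5.4]{Swann}.

\begin{definition}
  An HKT metric is \emph{quaternionic Calabi--Yau} if \( d(\Omega^n)=0 \).
\end{definition}

By an \emph{instanton} we mean a closed real two-form that is of type
\( (1,1) \) for each of \( I \), \( J \) and~\( K \).  All circles are
\( \bR/2\pi\bZ \).

Suppose that a torus \( T^r \), with generators \( X_1,\dots,X_r \), acts on
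\( M \) preserving \( I \), \( J \) and~\( K \).  Let \( P\to M \) be a
principal \( T^r \)-bundle with a connection \( (\theta^k) \) whose curvature
forms \( F^k \) are instantons.  Assume the action lifts to a free action on
\( P \), with generators \( \mathring X_j \), that commutes with the principal
action and preserves the connection.  Then \( a^k_j=\theta^k(\mathring X_j) \)
are invariant functions on \( M \) with
\begin{equation}
  \label{eq:a}
  da^k_j=-X_j\hook F^k .
\end{equation}
We require the matrix \( a \) to be invertible everywhere.  The \emph{twist}
\( W \) is the quotient of \( P \) by the lifted action.

The distribution \( \hor=\ker\theta \) is a connection for both \( P\to M \) and
\( P\to W \).  It transfers each invariant tensor on \( M \) to a tensor on
\( W \), which we denote by the same symbol.  By \cite[Proposition~3.8 and
Corollary~3.6]{Swann}, the manifold \( W \) is hypercomplex and its exterior
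derivative is
\begin{equation}
  \label{eq:d}
  d_W\alpha=d\alpha-\sum_j\cF^j\wedge(X_j\hook\alpha),\qquad
  \cF^j=\sum_k(a^{-1})^j_kF^k .
\end{equation}

\subsection{Metrics and volume forms}

\begin{proposition}
  \label{prop:reduce}
  Every invariant HKT metric on \( M \) gives an HKT metric on \( W \), which is
  complete if the original metric is.  If \( \Theta \) is an invariant closed
  \( (2n,0) \)-form on \( M \), then \( (\det a)\Theta \) is closed on~\( W \).
\end{proposition}

\begin{proof}
  The forms \( \cF^j\wedge(X_j\hook\Omega) \) have type \( (2,1) \), so the
  \( (3,0) \)-parts of \( d_W\Omega \) and \( d\Omega \) agree.  If \( g \) is
  complete, then so is the metric \( g+\sum(\theta^k)^2 \) on~\( P \).  A curve
  \( [0,1)\to W \) of finite length lifts to a curve of the same length tangent
  to \( \hor \).  The lift has a limit, so the curve does too.

  For the last statement, contracting \( \cF^j\wedge\Theta=0 \) with \( X_j \)
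  and using \eqref{eq:a} gives
  \begin{equation*}
    d_W\Theta=\sum_j(X_j\hook\cF^j)\wedge\Theta=-\tr(a^{-1}da)\wedge\Theta .
    \qedhere
  \end{equation*}
\end{proof}

Suppose that \( M \) has an invariant hyperK\"ahler metric with
form~\( \Omega \).  Then the holonomy of \( W \) lies in \( \SL(n,\bH) \).
Moreover, we get a quaternionic Calabi--Yau metric on \( W \) from any invariant
real \( (2,0) \)-form \( \chi \) on \( M \) with \( \Omega+\chi \) positive and
\begin{equation}
  \label{eq:MA}
  \partial\chi=0,\qquad (\Omega+\chi)^n=(\det a)\,\Omega^n .
\end{equation}

\subsection{The Obata connection}

For a vector \( v \) and a real covector \( \varphi \), define an endomorphism
\begin{equation*}
  (v\boxtimes\varphi)(Z)=\varphi(Z)v-\varphi(IZ)Iv-\varphi(JZ)Jv-\varphi(KZ)Kv .
\end{equation*}
It commutes with \( I \), \( J \) and \( K \), has trace \( 4\varphi(v) \), and
vanishes only if \( v \) or \( \varphi \) does.  For a hyperHermitian metric,
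the adjoint of \( y\boxtimes z^\flat \) is \( z\boxtimes y^\flat \).

\begin{proposition}
  \label{prop:Obata}
  Where the \( X_j \) are linearly independent, the Obata connection of \( W \)
  is given on invariant vector fields by
  \begin{equation*}
    \nabla^W_Y=\nabla_Y+S_Y,\qquad
    S_Y=\tfrac12\sum_jX_j\boxtimes(Y\hook\cF^j).
  \end{equation*}
  Its curvature is
  \begin{equation}
    \label{eq:R}
    \begin{split}
      R^W(Y,Z)&=R(Y,Z)+(\nabla_YS)_Z-(\nabla_ZS)_Y+[S_Y,S_Z]\\
      &\qquad-\sum_j\cF^j(Y,Z)\,(\nabla X_j+S_{X_j}).
    \end{split}
  \end{equation}
\end{proposition}

\begin{proof}
  On this set there are local frames of invariant vector fields, and \( d_W=d \)
  on invariant functions.  So the formula defines a connection on \( W \), and
  this preserves \( I \), \( J \) and~\( K \).  Applying \eqref{eq:d} to
  one-forms shows that the Lie bracket on \( W \) is
  \begin{equation*}
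    [Y,Z]_W=[Y,Z]+\sum_j\cF^j(Y,Z)X_j .
  \end{equation*}
  For \( L=I,J,K \) the expression \( \cF^j(Y,LZ) \) is symmetric in \( Y \) and
  \( Z \).  Hence \( S_YZ-S_ZY=\sum\cF^j(Y,Z)X_j \), and the connection is
  torsion-free.  The first line of \eqref{eq:R} is
  \( [\nabla^W_Y,\nabla^W_Z]-\nabla^W_{[Y,Z]} \).  The second comes from the
  extra term in the bracket, since \( \nabla_{X_j}U=\nabla_UX_j \) for
  invariant~\( U \).
\end{proof}

By \eqref{eq:a} we have \( \tr S_Y=2Y\log|\det a| \).  So the trace of
\eqref{eq:R} is
\begin{equation}
  \label{eq:trace}
  \tr R^W=\tr R-\sum_j\tr(\nabla X_j)\,\cF^j .
\end{equation}

\section{Holonomy of twisted products}
\label{sec:holonomy}

Let \( \lh_t \) be Lie algebras of endomorphisms of a fixed vector space, with
\( t \) in a set of positive numbers accumulating at zero.  Put
\begin{equation*}
  \lh_0=\Bigl\{\lim_{t\to0}A_t : A_t\in\lh_t\ \text{and the limit exists}\Bigr\}.
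\end{equation*}
This is a Lie algebra.  As linear independence is an open condition,
\begin{equation}
  \label{eq:dim}
  \dim\lh_t\geqslant\dim\lh_0\qquad\text{for all small \( t \).}
\end{equation}

Now let \( M=M_1\times\dots\times M_m \), \( m\geqslant2 \), where \( M_i \) is
hyperK\"ahler with restricted holonomy \( \SP(n_i) \).  Suppose that each
\( X_j \) is a sum of vector fields on the factors.  Fix a point at which the
\( X_j \) are linearly independent, and write the tangent space there as
\( T_1\oplus\dots\oplus T_m \).  Given a family of twists \( W_t \), we let
\( \lh_t \) be the holonomy algebra of \( W_t \) at a corresponding point,
acting on this space via~\( \hor \).

\begin{proposition}
  \label{prop:limit}
  Suppose that \( \cF^j=tG^j+O(t^2) \), locally with all derivatives, where each
  \( G^j \) is a sum of instantons pulled back from the factors.  Then
  \( \lh_0 \) contains \( \bigoplus\lsp(n_i) \) and the elements
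  \begin{equation}
    \label{eq:mixed}
    \sum_j\bigl(\nabla_YX_j\boxtimes(Z\hook G^j)
    -\nabla_ZX_j\boxtimes(Y\hook G^j)\bigr)
  \end{equation}
  for \( Y\in T_i \), \( Z\in T_k \) and \( i\ne k \).
\end{proposition}

\begin{proof}
  The values of \( R^W \) and of its covariant derivatives lie in \( \lh_t \).
  By Proposition~\ref{prop:Obata} they converge to the corresponding values for
  \( M \).  These span the holonomy algebra of \( M \), because hyperK\"ahler
  metrics are real analytic \cite[\S\S II.10, III.9]{KN}.

  If \( Y \) and \( Z \) are tangent to different factors, then \( R(Y,Z) \),
  \( G^j(Y,Z) \), \( Z\hook\nabla_YG^j \) and \( Y\hook\nabla_ZG^j \) all
  vanish.  Thus \eqref{eq:R} shows that \( 2t^{-1}R^W(Y,Z) \) converges
  to~\eqref{eq:mixed}.
\end{proof}

Write \( \Hom(T_k,T_i) \) for the maps commuting with \( I \), \( J \)
and~\( K \).  For \( i\ne k \) this is an absolutely irreducible module for
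\( \lsp(n_i)\oplus\lsp(n_k) \), since its complexification is
\( \bC^{2n_i}\otimes\bC^{2n_k} \).

\begin{lemma}
  \label{lem:generate}
  If a Lie algebra contains \( \bigoplus\lsp(n_i) \) and a non-zero element of
  \( \Hom(T_{i+1},T_i) \) for each \( i\in\bZ/m \), then it contains
  \( \lsl(n,\bH) \).
\end{lemma}

\begin{proof}
  By irreducibility it contains all of each \( \Hom(T_{i+1},T_i) \).  Taking
  brackets gives every \( \Hom(T_k,T_i) \) with \( i\ne k \).  The algebra
  generated by these blocks is normalised by the block-diagonal matrices, so it
  is a non-zero ideal in the simple algebra \( \lsl(n,\bH) \).
\end{proof}

\subsection{Multi-Taub-NUT factors}
\label{sec:TN}

We recall the spaces of Gibbons \& Hawking~\cite{GH}.  Take distinct points
\( p_1,\dots,p_k\in\bR^3 \), \( k\geqslant1 \), and put
\( V=1+\sum1/(2|x-p_i|) \).  There is a complete simply-connected hyperK\"ahler
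four-manifold \( N \) with a circle action, generated by \( X \), whose quotient
map is \( x\colon N\to\bR^3 \) and whose fixed points lie over the \( p_i \).
Writing \( \vartheta=X^\flat \), we have \( |X|^2=1/V \) and
\begin{gather*}
  g=V(\vartheta^2+|dx|^2),\qquad d(V\vartheta)=-{*dV},\\
  \omega_I=V(\vartheta\wedge dx^1+dx^2\wedge dx^3),\quad\text{and cyclically,}
\end{gather*}
where \( * \) is the Hodge star of \( \bR^3 \).  The second Betti number is
\( k-1 \), and \( N\cong\bR^4 \) for \( k=1 \).  The metric has bounded
geometry, the field \( X \) is bounded with all its derivatives, and every ball
of radius \( s\geqslant1 \) has volume at least \( cs^3 \), for some \( c>0 \).

The form \( d\vartheta \) is an instanton, with
\( Y\hook d\vartheta=2(\nabla_YX)^\flat \).  On a dense open set, \( X \), the
curvature and \( \nabla X\in\lsp(1) \) are all non-zero.  There \( \nabla X \)
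is invertible.  The curvature is a trace-free symmetric operator on
\( \lsp(1) \), so it has rank at least two and its values generate
\( \lsp(1) \).  Base points will always be chosen in this set.

Let \( M=N_1\times\dots\times N_n \), \( n\geqslant2 \), be a product of such
spaces, with the \( T^n \)-action generated by \( X_1,\dots,X_n \).  Given a
real matrix \( b \) with zero diagonal, equip \( P=M\times T^n \) with
\begin{equation*}
  \theta^j=ds^j+t\sum_kb_{jk}\vartheta_k,\qquad
  \mathring X_j=X_j+\partial/\partial s^j .
\end{equation*}
Put \( D=\diag(V_1,\dots,V_n) \).  Then \( a=1+tbD^{-1} \), which is invertible
for small \( t \) because \( V_j\geqslant1 \).  The twist \( W_t \) is
diffeomorphic to~\( M \).  Proposition~\ref{prop:limit} applies with
\( G^j=\sum b_{jk}d\vartheta_k \), and shows that \( \lh_0 \) contains
\( b_{jk}\,y\boxtimes z^\flat-b_{kj}\,z\boxtimes y^\flat \) for all
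\( y\in T_j \) and \( z\in T_k \).  In other words,
\begin{equation}
  \label{eq:blocks}
  b_{jk}A-b_{kj}A^*\in\lh_0\qquad\text{for all \( A\in\Hom(T_k,T_j) \),
  \( j\ne k \).}
\end{equation}

\begin{example}
  \label{ex:SL}
  Let \( n\geqslant3 \).  Take \( b_{j,j+1}=1 \) for \( j\in\bZ/n \), and all
  other entries zero.  Lemma~\ref{lem:generate} and \eqref{eq:blocks} give
  \( \lh_0\supset\lsl(n,\bH) \).  We have \( \lh_t\subset\lsl(n,\bH) \) by
  Proposition~\ref{prop:reduce}, and \( W_t \) is simply-connected.  So by
  \eqref{eq:dim} the holonomy group is \( \SL(n,\bH) \) for all small \( t>0 \).
\end{example}

\begin{example}
  \label{ex:Sp}
  Choose signs \( \varepsilon_j \), with \( p \) positive and \( q \) negative,
  and take \( b_{jk}=\varepsilon_j \) for \( j\ne k \).  The elements
  \eqref{eq:blocks} and \( \bigoplus\lsp(1) \) span \( \lsp(p,q) \), so
  \( \dim\lh_t\geqslant\dim\lsp(p,q) \) for small~\( t \).

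  For the reverse inequality, put \( \varepsilon=\diag(\varepsilon_j) \) and
  \( U=\varepsilon(D+tb) \).  This matrix is symmetric.  Consider
  \begin{equation*}
    \gamma=\sum_{j,k}U_{jk}(\vartheta_j\vartheta_k+dx_j\cdot dx_k).
  \end{equation*}
  It differs from \( \sum\varepsilon_jg_j \) by \( t \) times a smooth bounded
  tensor, so for small \( t \) it is a hyperHermitian metric of signature
  \( (4p,4q) \).  Since \( a^{-1}=D(D+tb)^{-1} \), equation~\eqref{eq:d} gives,
  in vector notation,
  \begin{equation*}
    d_W\vartheta=d\vartheta-(D+tb)^{-1}tb\,d\vartheta,\qquad\text{so}\quad
    U\,d_W\vartheta=\varepsilon D\,d\vartheta .
  \end{equation*}
  The off-diagonal entries of \( U \) are constant, and therefore
  \begin{equation*}
    d_W\sum_{j,k}U_{jk}(\vartheta_j\wedge dx^1_k+dx^2_j\wedge dx^3_k)
    =\sum_k\varepsilon_k\,d\omega_{I,k}=0 .
  \end{equation*}
  The same holds for \( J \) and~\( K \).  Thus \( \gamma \) is
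  pseudo-hyperK\"ahler on \( W_t \), and its Levi-Civita connection is the Obata
  connection.  The holonomy group is therefore \( \SP(p,q) \) for all small
  \( t>0 \).
\end{example}

To reach \( \SL(2,\bH) \) we use an instanton that is not exact.

\begin{example}
  \label{ex:SL2}
  Let \( N_2 \) have two centres, and let \( N_1 \) be any multi-Taub-NUT space.
  On \( N_2 \) put \( h=1/(2|x-p_1|) \), \( f=h/V \) and, cf.~\cite{Ruback},
  \begin{equation*}
    F=V(df\wedge\vartheta+{*df})=d(h\vartheta)+{*dh}
    =-d\bigl((V-h)\vartheta\bigr)-{*d}(V-h).
  \end{equation*}
  The first expression is anti-self-dual.  The other two show that \( F \) is
  closed and smooth at both fixed points.  So \( F \) is an instanton, and
  \( X_2\hook F=-df \).  The sphere over the segment \( p_1p_2 \) generates
  \( H_2(N_2,\bZ) \), and the period of \( F \) on it is \( \pm2\pi \).  By
  \cite[\S2]{Swann}, \( F \) is the curvature of a connection \( \theta^1 \) on
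  a circle bundle \( P_F \) to which the action lifts, preserving
  \( \theta^1 \).  Adding a constant to \( f \) if necessary, the lifted
  generator \( X_2' \) has \( \theta^1(X_2')=f \).

  Note that \( F \) and \( d\vartheta_2 \) are linearly independent on a dense
  open set.  Otherwise \( F=c\,d\vartheta_2 \) on some open set where
  \( d\vartheta_2 \) is symplectic.  Closedness makes \( c \) constant, and
  analyticity then makes \( F \) exact.  We choose the base point in this dense
  set.

  Let \( P=N_1\times P_F\times S^1 \), with connection forms \( \theta^1 \) and
  \( \theta^2=ds+t^2\vartheta_1 \).  Let \( \mathring X_1 \) be \( X_1 \) plus
  the principal generator of \( P_F \), and put
  \( \mathring X_2=X_2'+\partial/\partial s \).  This action is free, and
  \( W_t=N_1\times_{S^1}P_F \) is a bundle over \( N_2 \) with fibre \( N_1 \),
  so it is simply-connected.  We have \( \det a=1-t^2f/V_1 \) and
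  \begin{equation*}
    \cF^1=\frac{F-t^2f\,d\vartheta_1}{\det a},\qquad
    \cF^2=\frac{t^2(d\vartheta_1-F/V_1)}{\det a}.
  \end{equation*}

  Conjugate all endomorphisms, and the algebras \( \lh_t \), by the
  \( \nabla \)-parallel map that is \( t \) on \( TN_1 \) and \( 1 \) on
  \( TN_2 \).  Formula \eqref{eq:R} keeps its form, now with
  \begin{equation*}
    S_Y=\tfrac t2\bigl(X_1\boxtimes(Y\hook F)
    +X_2\boxtimes(Y\hook d\vartheta_1)\bigr)+O(t^2).
  \end{equation*}
  Take \( Y,Y'\in T_1 \) and \( Z,Z'\in T_2 \).  Then \( R^W(Y,Y') \) tends to
  \( R(Y,Y') \), and \( R^W(Z,Z') \) tends to \( R(Z,Z')-F(Z,Z')\nabla X_1 \).
  So \( \lh_0 \) contains the first copy of \( \lsp(1) \), and then also the
  second.  Define \( \Phi\colon T_2\to T_2 \) by
  \( Z\hook F=2(\Phi\nabla_ZX_2)^\flat \).  Since \( \cF^j(Y,Z)=0 \), the limits
  of \( t^{-1}R^W(Y,Z) \) give
  \begin{equation*}
    y\boxtimes(\Phi z)^\flat-z\boxtimes y^\flat\in\lh_0
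    \qquad\text{for all \( y\in T_1 \), \( z\in T_2 \).}
  \end{equation*}

  The module \( \Hom(T_2,T_1)\oplus\Hom(T_1,T_2) \) consists of two copies of an
  absolutely irreducible one.  So each proper submodule has the form
  \( \{\lambda A+\mu A^*\} \) for fixed real \( \lambda \) and~\( \mu \).  By
  the choice of base point \( \Phi \) is not a real scalar, so the elements above
  lie in no such submodule.  Lemma~\ref{lem:generate} and \eqref{eq:dim} now show
  that the holonomy group is \( \SL(2,\bH) \) for all small \( t>0 \).
\end{example}

\section{Quaternionic Calabi--Yau metrics}
\label{sec:CY}

We now solve \eqref{eq:MA} on a product \( M=N_1\times\dots\times N_n \) of
multi-Taub-NUT spaces.  In the examples \( \det a \) is a polynomial in
functions on the separate factors, and these approach their limits too slowly
for the differences to be square-integrable.  Their derivatives, however, are
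square-integrable.  We therefore use norms that involve at least one derivative
in each variable that occurs.

\subsection{An algebra of forms}

First consider one factor \( N \).  As \( N \) is Ricci-flat K\"ahler, the Hodge
Laplacian \( \Delta \) equals \( \nabla^*\nabla \) on
\( \Lambda=\bigoplus_p\Lambda^{p,0} \).

\begin{lemma}
  \label{lem:one}
  On \( C^\infty_c(N,\Lambda) \), the norm
  \( \langle\Delta(1+\Delta)^4u,u\rangle^{1/2} \) is equivalent to
  \( \sum_{i=1}^5\|\nabla^iu\|_{L^2} \), and it bounds a constant multiple of
  the \( C^2 \)-norm.
\end{lemma}

\begin{proof}
  The first norm is \( \|\nabla(1+\Delta)^2u\|_{L^2} \), which is bounded by a
  multiple of the second.  The curvature of \( N \) is divergence-free, so
  \( \nabla^*\nabla(\nabla u)-\nabla\Delta u \) is a contraction of the
  curvature with \( \nabla u \) alone.  Two applications of the elliptic estimate
  for bounded geometry give
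  \begin{equation*}
    \|\nabla u\|_{H^4}^2\leqslant C\sum_{i=0}^2\|\nabla\Delta^iu\|_{L^2}^2
    \leqslant C\langle\Delta(1+\Delta)^4u,u\rangle .
  \end{equation*}

  Next let \( w=|u| \), so that \( |dw|\leqslant|\nabla u| \).  By the spectral
  theorem \( \|w-e^{-\Delta}w\|_{L^2}\leqslant\|dw\|_{L^2} \).  The estimate of
  Li \& Yau~\cite{LY} and the volume bound of \S\ref{sec:TN} show that the heat
  kernel has \( p_s(y,y)\leqslant Cs^{-3/2} \) for \( s\geqslant1 \), uniformly
  in~\( y \).  Hence
  \begin{equation*}
    \begin{split}
      |e^{-\Delta}w(y)|^2
      &\leqslant\|\Delta^{-1/2}p_1(y,\cdot)\|_{L^2}^2\,\|dw\|_{L^2}^2\\
      &=\|dw\|_{L^2}^2\int_2^\infty p_s(y,y)\,ds\leqslant C\|dw\|_{L^2}^2 .
    \end{split}
  \end{equation*}
  So the \( L^2 \)-norm of \( u \) on each unit ball is at most
  \( C\|\nabla u\|_{L^2} \).  The local embedding \( H^5\subset C^2 \) in
  dimension four finishes the proof.
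\end{proof}

For \( \sigma\subset\{1,\dots,n\} \), write \( M_\sigma=\prod_{j\in\sigma}N_j \)
and let \( \Delta_j \) be the Laplacian of \( N_j \).  Let \( \sA_\sigma \) be
the completion of \( \bigotimes_{j\in\sigma}C^\infty_c(N_j,\Lambda) \) in the
norm
\begin{equation*}
  \|u\|_\sigma^2=\langle B_\sigma u,u\rangle_{L^2(M_\sigma)},\qquad
  B_\sigma=\prod_{j\in\sigma}\Delta_j(1+\Delta_j)^4,
\end{equation*}
with \( \sA_\varnothing=\bC \).  Tensor products of equivalent Hilbert norms are
equivalent.  So \( \|u\|_\sigma \) is equivalent to the sum of the
\( L^2 \)-norms of the mixed derivatives \( \nabla^\alpha u \) with
\( 1\leqslant\alpha_j\leqslant5 \) for all \( j\in\sigma \).  Now put
\begin{equation*}
  \sA=\bigoplus_{\sigma\cap\tau=\varnothing}
  \sA_\sigma\wedge\bigwedge_{j\in\tau}\Omega_j,
\end{equation*}
where \( \Omega_j \) is the parallel \( (2,0) \)-form of \( N_j \).  Applying
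Lemma~\ref{lem:one} in each variable, elements of \( \sA \) are forms on \( M \)
and the norm of \( \sA \) controls their \( C^2 \)-norm.  The sum is direct,
since elements of \( \sA_\sigma \) tend to zero when any one of the variables in
\( \sigma \) goes to infinity.

\begin{lemma}
  \label{lem:algebra}
  The wedge product is a bounded bilinear map \( \sA\times\sA\to\sA \).
\end{lemma}

\begin{proof}
  Multiplication by a parallel form commutes with all derivatives.  So it is
  enough to bound \( \|u\wedge v\|_{\sigma\cup\sigma'} \) by
  \( C\|u\|_\sigma\|v\|_{\sigma'} \), for \( u \) and \( v \) in the algebraic
  tensor products.  By the Leibniz rule we must estimate the \( L^2 \)-norm of
  \( |\nabla^\beta u|\,|\nabla^\gamma v| \), where
  \( 1\leqslant\beta_j+\gamma_j\leqslant5 \) for each
  \( j\in\sigma\cup\sigma' \).

  Let \( \rho \) be the set of those \( j \) with \( \beta_j\geqslant\gamma_j \),
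  and let \( \rho' \) be its complement in \( \sigma\cup\sigma' \).  On
  \( \rho \) we have \( \beta_j\geqslant1 \) and \( \gamma_j\leqslant2 \), and on
  \( \rho' \) the roles are reversed.  In particular, the term is zero unless
  \( \rho\subset\sigma \) and \( \rho'\subset\sigma' \).  Now
  \begin{equation*}
    \int_{M_{\sigma\cup\sigma'}}|\nabla^\beta u|^2|\nabla^\gamma v|^2
    \leqslant\int_{M_\rho}\sup_{M_{\rho'}}|\nabla^\beta u|^2\;
    \int_{M_{\rho'}}\sup_{M_\rho}|\nabla^\gamma v|^2 .
  \end{equation*}
  In the first factor, \( u \) does not depend on the variables in
  \( \rho'\setminus\sigma \), and is differentiated at most twice in each
  variable of \( \rho'\cap\sigma \).  Applying Lemma~\ref{lem:one} to the latter
  variables in turn bounds this factor by \( C\|u\|_\sigma^2 \).  The second
  factor is treated in the same way.
\end{proof}

Write \( \sE=\bigoplus\sE_\sigma \) for the real-valued functions in \( \sA \).
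The real elements of \( \sA \) of top degree are exactly \( \sE\,\Omega^n \),
where \( \Omega=\sum\Omega_j \).

The functions \( 1/V_j \), and \( f \) of Example~\ref{ex:SL2}, belong
to~\( \sE \).  Indeed, each is smooth and is a constant plus a function that is
\( O(|x|^{-1}) \), with all derivatives \( O(|x|^{-2}) \).  Since \( |x|^{-4} \)
is integrable at infinity in \( \bR^3 \), cutting this function off on larger
and larger balls gives a sequence converging to it in the norm of
Lemma~\ref{lem:one}.  Thus in each of the Examples
\ref{ex:SL}--\ref{ex:SL2},
\begin{equation}
  \label{eq:det}
  \det a\in\sE\qquad\text{and}\qquad\det a\to1\ \text{in \( \sE \) as
  \( t\to0 \).}
\end{equation}

\subsection{The Monge--Amp\`ere equation}

Put \( \partial_J=J^{-1}\bar\partial J \).  For a real function \( \varphi \),
the \( (2,0) \)-form \( \partial\partial_J\varphi \) is real.  On a
hyperK\"ahler manifold, \( \partial_J \) anti-commutes with \( \partial \) and
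\( \partial^* \), and the Laplacians of \( \partial \) and \( \partial_J \) both
equal \( \tfrac12\Delta \); see \cite{V:Hodge,AV}.  If we write
\begin{equation*}
  \tr_\Omega\chi=n\,\chi\wedge\Omega^{n-1}/\Omega^n,
\end{equation*}
then \( \tr_\Omega\partial\partial_J\varphi \) is a non-zero constant multiple
of \( \Delta\varphi \).

\begin{proposition}
  \label{prop:MA}
  Let \( u\in\sE \) be smooth, \( T^n \)-invariant and sufficiently close to
  \( 1 \) in \( \sE \).  Then there is a smooth invariant real \( (2,0) \)-form
  \( \chi \) with
  \begin{equation*}
    \partial\chi=0,\qquad(\Omega+\chi)^n=u\,\Omega^n,\qquad
    \|\chi\|_{C^2}\leqslant C\|u-1\|_{\sE}.
  \end{equation*}
\end{proposition}

\begin{proof}
  For \( \sigma\ne\varnothing \), let \( \sZ_\sigma\subset\sA_\sigma \) be the
  closure of the forms \( \partial\partial_J\varphi \), with
  \( \varphi\in\bigotimes_{j\in\sigma}C^\infty_c(N_j,\bR) \).  Put
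  \( \sZ_\varnothing=\bR\Omega \) and \( \sZ=\bigoplus\sZ_\sigma \).  Every
  element of \( \sZ \) is real and \( \partial \)-closed.  We claim that
  \( \tr_\Omega\colon\sZ_\sigma\to\sE_\sigma \) is an isomorphism.  This is clear
  for \( \sigma=\varnothing \).

  For other \( \sigma \), the identities above give
  \( (\partial\partial_J)^*\partial\partial_J\varphi=\tfrac14\Delta^2\varphi \)
  on \( M_\sigma \).  Both \( \partial \) and \( \partial_J \) commute with each
  \( \Delta_j \), so
  \begin{equation*}
    \|\partial\partial_J\varphi\|_\sigma=\tfrac12\|\Delta\varphi\|_\sigma .
  \end{equation*}
  Thus \( \tr_\Omega \) is a multiple of an isometry, and it remains to see that
  the functions \( \Delta\varphi \) are dense in \( \sE_\sigma \).  The map
  \( B_\sigma^{1/2} \) embeds \( \sE_\sigma \) isometrically in
  \( L^2(M_\sigma) \).  No \( \Delta_j \) has an \( L^2 \)-kernel on functions,
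  so the self-adjoint operator \( B_\sigma^{1/2}\Delta \) is injective and has
  dense range.  All powers of \( \Delta_j \) are essentially self-adjoint on
  \( C^\infty_c(N_j) \)~\cite{Chernoff}.  Hence our functions \( \varphi \) form
  a core for \( \prod(1+\Delta_j)^4 \), and so for the operator
  \( B_\sigma^{1/2}\Delta \), which it dominates.  The claim follows.

  By Lemma~\ref{lem:algebra}, \( \chi\mapsto(\Omega+\chi)^n/\Omega^n \) is a
  continuous polynomial map \( \sZ\to\sE \).  Its derivative at zero is the
  isomorphism \( \tr_\Omega \).  The inverse function theorem gives a unique
  small solution, with the stated bound.  As \( T^n \) acts isometrically on
  \( \sZ \), uniqueness implies that \( \chi \) is invariant.

  For smoothness, note that \( \Omega+\chi \) is positive and that \( \chi \) is
  a \( C^2 \) solution of the first order system
  \begin{equation*}
    \partial\chi=0,\qquad d\bigl((\Omega+\chi)^n/\Omega^n\bigr)=du .
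  \end{equation*}
  Suppose a real \( (2,0) \)-form \( \psi \) lies in the kernel of the symbol at
  a real covector \( \xi\ne0 \).  Then \( \xi^{1,0}\wedge\psi=0 \), and by
  reality \( J\xi^{0,1}\wedge\psi=0 \).  So \( \psi \) is a multiple of the
  semi-definite form \( \xi^{1,0}\wedge J\xi^{0,1} \), and the remaining
  condition \( \psi\wedge(\Omega+\chi)^{n-1}=0 \) forces \( \psi=0 \).  The
  system is thus overdetermined elliptic, and elliptic regularity shows that
  \( \chi \) is smooth.
\end{proof}

Combining this with the examples of \S\ref{sec:TN} gives the main result.

\begin{theorem}
  \label{thm:main}
  Let \( n\geqslant2 \), and let \( G \) be \( \SL(n,\bH) \), or \( \SP(p,q) \)
  with \( p+q=n \) and \( p,q\geqslant1 \).  Then there are complete
  simply-connected quaternionic Calabi--Yau manifolds of dimension \( 4n \)
  whose Obata connection has holonomy equal to~\( G \).

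  For each \( G \) there are examples with arbitrarily large second Betti
  number.  If \( G\ne\SL(2,\bH) \), there are examples diffeomorphic to
  \( \bR^{4n} \).
\end{theorem}

\begin{proof}
  Take \( W_t \) from Example \ref{ex:SL}, \ref{ex:Sp} or~\ref{ex:SL2}, as
  appropriate.  For small \( t>0 \) it is simply-connected with holonomy
  \( G \).  By \eqref{eq:det}, Proposition~\ref{prop:MA} applies to
  \( u=\det a \) when \( t \) is small, and gives an invariant solution of
  \eqref{eq:MA}.  The metric defined by \( \Omega+\chi \) is uniformly
  equivalent to the product metric, so it is complete.  By
  Proposition~\ref{prop:reduce}, its twist is a complete quaternionic
  Calabi--Yau metric on \( W_t \).  The Obata connection does not depend on the
  metric, so the holonomy is still~\( G \).

  The number of centres of \( N_1 \) is arbitrary, which gives the statement on
  Betti numbers.  In Examples \ref{ex:SL} and~\ref{ex:Sp} we may take every
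  factor to have one centre, and then \( W_t\cong\bR^{4n} \).
\end{proof}

Since \( G \) is non-compact, these hypercomplex structures admit no compatible
hyperK\"ahler metric.

\section{Compact HKT manifolds}
\label{sec:compact}

Proposition~\ref{prop:limit} is local, so it also applies to compact quotients
of products of hyperK\"ahler cones.  These are the squashed \( 3 \)-Sasaki
building blocks of \cite[\S5.1]{Swann}.

Let \( m\geqslant2 \) and let \( w=(w_0,\dots,w_m) \) be pairwise coprime
positive integers.  A circle acts on \( \bH^{m+1} \) by
\( z_l\mapsto z_le^{iw_ls} \).  Write \( Z(w) \) for the set of non-zero points
with \( \sum w_lz_li\bar z_l=0 \).  Boyer, Galicki \& Mann~\cite{BGM} showed that
\( C(w)=Z(w)/S^1 \) is the hyperK\"ahler cone over a compact simply-connected
manifold with \( b_2=1 \), and that \( Z(w) \) is diffeomorphic to the product
of \( \bR_{>0} \) with the Stiefel manifold \( V_2(\bC^{m+1}) \).  As
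\( b_2\ne0 \), the cone is not flat.  It is therefore irreducible by Gallot's
theorem~\cite{Gallot}, and its holonomy is \( \SP(m) \).

The natural connection on \( Z(w)\to C(w) \) has instanton
curvature~\( F \)~\cite{GN}.  This is not identically zero, because \( Z(w) \)
and \( C(w) \) are both simply-connected.  The connection is invariant under
dilations, and their generator \( E \) is horizontal, so \( E\hook F=0 \).  We
also have \( \nabla E=\mathrm{id} \).  The quotient of \( C(w) \) by a dilation
is compact.  It carries an HKT metric with local potential \( \log|E|^2 \),
which is invariant under all triholomorphic isometries of the cone~\cite{OPS}.

For \( n\geqslant4 \), take
\begin{equation*}
  C_1=C(1,2,1),\qquad C_2=C(1,\dots,1),
\end{equation*}
of quaternionic dimensions \( n_1=2 \) and \( n_2=n-2 \).  Denote their circle
bundles by \( P_i \), with curvature \( F_i \), and their dilation fields by
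\( E_i \).  Let \( X=\xi_1+\xi_2 \), where \( \xi_1 \) is induced by the circle
action with weights \( (0,1,1) \) and \( \xi_2 \) by that with weights
\( (1,0,\dots,0) \).  Each point of \( Z(1,2,1) \) has at least two non-zero
coordinates, and all \( 2\times2 \) minors of
\( \left(\begin{smallmatrix}1&2&1\\0&1&1\end{smallmatrix}\right) \)
equal~\( 1 \).  Thus \( X \) generates a free circle action on
\( C_1\times C_2 \).

Let \( P_0=P_1\otimes P_2 \), with curvature \( F_1+F_2 \).  The action has a
natural lift to \( P_0 \), to which we add \( k \) times the principal action.
Then \( a=k+a_0 \), where \( a_0 \) is invariant under both dilations and hence
bounded.  So \( a \) is invertible for large integers \( k \), and with
\( t=1/k \) we have
\begin{equation}
  \label{eq:cone}
  \cF=t(F_1+F_2)+O(t^2).
\end{equation}

\subsection{Special restricted holonomy}

\begin{theorem}
  \label{thm:compact}
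  For every \( n\geqslant4 \), there are compact HKT manifolds of dimension
  \( 4n \) whose Obata connection has restricted holonomy equal to
  \( \SL(n,\bH) \).
\end{theorem}

\begin{proof}
  Let \( M \) be the quotient of \( C_1\times C_2 \) by the group \( \bZ^2 \)
  generated by one dilation of each factor.  The data above descend to \( M \).
  The twist \( W \) is compact, and it is HKT by Proposition~\ref{prop:reduce}.
  It is covered by the twist of \( C_1\times C_2 \), whose holonomy lies in
  \( \SL(n,\bH) \).

  Choose a base point where all of \( \xi_i \) and \( F_i \) are non-zero, and
  apply Proposition~\ref{prop:limit} using \eqref{eq:cone}.  We have
  \( \nabla_{E_1}X=\nabla_XE_1=\xi_1 \) and \( E_1\hook(F_1+F_2)=0 \).  So for
  \( Y=E_1 \) and suitable \( Z\in T_2 \), expression \eqref{eq:mixed} is the
  non-zero element \( \xi_1\boxtimes(Z\hook F_2) \) of \( \Hom(T_2,T_1) \).
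  Exchanging the factors gives a non-zero element of \( \Hom(T_1,T_2) \).  For
  large \( k \), the result follows from Lemma~\ref{lem:generate}
  and~\eqref{eq:dim}.
\end{proof}

The deck transformations multiply the parallel form \( a\,\Omega^n \) by
constants, not all equal to one.  So the full holonomy group of \( W \) is an
extension of \( \SL(n,\bH) \) by dilations, and these manifolds are not
quaternionic Calabi--Yau.

\subsection{Simply-connected examples}

Twisting the dilation circles as well makes the fundamental group finite.  The
price is that the parallel volume form is lost even locally.

\begin{theorem}
  For every \( n\geqslant4 \), the compact simply-connected manifold
  \( \SU(3)\times V_2(\bC^{n-1}) \) carries an HKT structure whose Obata
  connection has holonomy \( \GL(n,\bH) \).
\end{theorem}

\begin{proof}
  Form \( M \) as above using the dilations by \( e^{2\pi t} \).  Then
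  \( X_0=X \), \( X_1=tE_1 \) and \( X_2=tE_2 \) generate a free
  \( T^3 \)-action.  Let \( P \) be the fibre product of \( P_0 \), \( P_1 \) and
  \( P_2 \).  Lift \( X \) as before to \( P_0 \), and naturally to \( P_1 \) and
  \( P_2 \).  Lift \( X_i \), \( i=1,2 \), by adding the principal generator of
  \( P_i \) to its horizontal lift.  The matrix \( a \) is triangular with
  diagonal \( (k+a_0,1,1) \).  Hence \( \cF^0 \) is given by \eqref{eq:cone},
  and \( \cF^i=F_i+O(t) \) for \( i=1,2 \).

  The twist \( W \) is HKT.  Since \( P_0=P_1\otimes P_2 \), the quotient of
  \( P \) by the last two circles is
  \( V_2(\bC^3)\times V_2(\bC^{n-1})\times S^1 \).  The remaining circle acts on
  the factor \( S^1 \) with weight \( k \).  So \( W \) is a free quotient of
  \( \SU(3)\times V_2(\bC^{n-1}) \) by \( \bZ/k \).

  In Proposition~\ref{prop:Obata} we may replace \( (X_i,\cF^i) \) by
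  \( (E_i,t\cF^i) \), for \( i=1,2 \).  Proposition~\ref{prop:limit} then applies
  with \( G^i=F_i \).  These two terms contribute nothing to \eqref{eq:mixed},
  because \( E_i \) and \( F_i \) belong to the same factor.  So
  \( \lh_0\supset\lsl(n,\bH) \), as in the proof of
  Theorem~\ref{thm:compact}.  Applying \eqref{eq:dim} to the derived algebras
  gives \( [\lh_t,\lh_t]=\lsl(n,\bH) \) for large \( k \).  Finally,
  \eqref{eq:trace} reads
  \begin{equation*}
    \tr R^W=-4t(n_1F_1+n_2F_2)+O(t^2),
  \end{equation*}
  which is non-zero for large \( k \).  Thus the holonomy of the universal cover
  of \( W \) is \( \GL(n,\bH) \).
\end{proof}

\end{document}
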